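\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rmd}{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Breaking the Degeneracy between the Supranuclear Equation of State and Scalar-Tensor Gravity with the Mass-Radius Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feature in the mass-radius curve of neutron stars (NSs) is a clean test of gravity only if no equation of state (EOS) produces it in general relativity (GR). Shao suggested that the bump caused by spontaneous scalarization is such a feature. We prove this under explicit conditions. For every barotropic EOS with nondecreasing density, including those with phase transitions, the corners of the GR curve can turn in only one direction. In Damour--Esposito-Far\`ese gravity with any scalar mass, we derive an exact formula for the corner where scalarized and unscalarized stars meet. Where the bump closes transversally on a branch of increasing mass, the corner turns in the forbidden direction, provided that the compactness $C$ and the coupling $\beta_0$ obey $6|\beta_0|(1-3C)\ge-\ln(1-2C)$. For $|\beta_0|\ge4.3$ this covers all $C\le0.32$. Finitely many masses and radii, with small but nonzero errors, then exclude all GR sequences below any prescribed central density and pressure. The conclusion persists for a small weak-field coupling $\alpha_0$.
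\end{abstract}

\section{INTRODUCTION}

The masses and radii of neutron stars (NSs) depend both on the equation of state (EOS) and on the law of gravity, and a change in one can often be traded for a change in the other. Shao \cite{Shao} reviewed this degeneracy for Yukawa forces \cite{Wen} and for the parameterized post-TOV equations \cite{postTOV}. He also pointed to a possible exception. In the scalar-tensor theory of Damour and Esposito-Far\`ese (DEF) \cite{DEF93,DEF96}, spontaneous scalarization adds a bump to the mass-radius curve. From computations with nine EOSs, he suggested that no change of the EOS in general relativity (GR) could imitate it.

Later work gives reasons for doubt. Descalarization can resemble a phase transition of matter \cite{Kuan22}, and a heavy scalar field can have effects that would normally be attributed to microphysics \cite{Kuan26}. Nor is a lack of smoothness a signature by itself. Seidov \cite{Seidov} and Lindblom \cite{Lindblom98} showed that a density jump can reverse the direction of the GR curve, and Lindblom exhibited a true corner at a critical size of the jump. On the scalar-tensor side, the branching of the solutions is now well described by Landau theory \cite{Harada,Unluturk,Muniz,Ozinan,Cembranos}. On the GR side, causality is known to limit the radius difference between two stars \cite{Kurkela}. To our knowledge, however, no earlier result separates the bump from the curves of {\it all} EOSs.

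We show that the {\it direction} of a corner does so. Draw the radius $R$ horizontally and the mass $M$ vertically, and write
\begin{equation}
 (R_1,M_1)\times(R_2,M_2)=R_1M_2-M_1R_2 .
\end{equation}
An oriented arc has a {\it right corner} at an interior point if its incoming and outgoing unit tangents exist and satisfy $u^-\times u^+<0$. We prove that a GR sequence, oriented by increasing central pressure, never has a right corner and cannot even approximate one. We then prove that scalarization produces right corners. The EOS used in GR need not agree with the true one at any density.

The next section treats GR. The third section treats DEF gravity, states the main result (Theorem~\ref{thm:main}), and verifies its hypotheses in an example. The last section discusses its scope. We set $G=c=1$.

\section{THE MASS-RADIUS CURVE IN GR}

Following Lindblom \cite{Lindblom92}, we use the enthalpy $h=\int_0^p\rmd p/(\epsilon+p)$. By an {\it EOS} we mean any finite, nondecreasing, right-continuous function $\epsilon(h)\ge0$ on $h>0$. The pressure is fixed by $\rmd p/\rmd h=\epsilon+p$ and $p(0)=0$. An EOS given on a bounded range is extended by a constant. Jumps are allowed, and causality is not assumed.

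A {\it star} is a Lipschitz solution on $0\le r\le R$ of the Tolman-Oppenheimer-Volkoff (TOV) equations
\begin{equation}\label{eq:tov}
 \frac{\rmd m}{\rmd r}=4\pi r^2\epsilon(h),\qquad
 \frac{\rmd h}{\rmd r}=-\frac{m+4\pi r^3p}{r(r-2m)},
\end{equation}
with $m(0)=0$, $h(0)=h_c$, $h(R)=0$, $M=m(R)>0$, and $2m<r$ for $r>0$. Its mean density does not increase outward, so $m\ge Mr^3/R^3$ and $h$ decreases strictly. With
\[
 y=\tfrac12r^2,\qquad V=r^3,\qquad w=m/V,\qquad e=\tfrac{4\pi}{3}\epsilon,
\]
the equations become
\begin{equation}\label{eq:tovh}
 -\frac{\rmd y}{\rmd h}=F\equiv\frac{1-4wy}{w+4\pi p},\qquad
 -\frac{\rmd m}{\rmd h}=3erF .
\end{equation}
Away from the center, the right-hand sides are smooth in $(y,m)$ and bounded and measurable in $h$. Hence the data at two levels of $h$ are related by a local $C^1$ diffeomorphism, even if $\epsilon$ is discontinuous. Integrating inward shows in particular that, for a given EOS, {\it the point $P=(R,M)$ determines the star}. Two branches therefore cannot cross.

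\subsection{No right corners}

The idea goes back to the analysis of a single density jump in Refs.~\cite{Seidov,Lindblom98}. A small new core acts on the rest of the star as a shift of the central enthalpy plus a point mass. We show that for an arbitrary monotone EOS this point mass cannot be negative, and that its sign fixes the direction of turning.

\begin{theorem}\label{thm:GR}
Fix an EOS and a star at $P_0$ with central enthalpy $h_0$. No other star has this central enthalpy. Let $P_j^-\to P_0$ and $P_j^+\to P_0$ be stars whose central enthalpies tend to $h_0$ from below and from above. Suppose that the unit vectors along $P_0-P_j^-$ and $P_j^+-P_0$ converge to $u^-$ and $u^+$. Then
\begin{equation}
 u^-\times u^+\ge0 .
\end{equation}
If $\epsilon$ is continuous at $h_0$, then $u^+=u^-$.
\end{theorem}

\begin{proof}
Fix a small $\tau>0$. We consider stars with $|h_c-h_0|<\tau$, at levels $h_0-\tau\le h<h_c$. The symbols $\lesssim$ and $\asymp$ hide positive constants that depend on the EOS and on $h_0$, but not on $\tau$. Since $0<e(h_0-\tau)\le w\le e(h_0+\tau)$, Eq.~(\ref{eq:tovh}) gives $y\lesssim\tau$. Hence $F\asymp1$ and $r^2\asymp h_c-h$. Define
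\[
 \eta(h)=e(h_0-)-e(h),\qquad \eta_\tau=\eta(h_0-\tau).
\]
Then $\eta(h)\to0$ as $h\uparrow h_0$, whether or not $e$ jumps at $h_0$. Integration by parts in $m=\int e\,\rmd V$ gives the mass excess
\begin{equation}\label{eq:b}
 b\equiv m-eV=\int_{(h,h_c)}V\,\rmd e ,
\end{equation}
where $\rmd e$ is a nonnegative measure.

Take two such stars with central enthalpies $h_1\le h_0\le h_2$. Put $s=h_2-h_1$ and $t=h_1-h$, so that $r_1^2\asymp t$ and $r_2^2\asymp t+s$. At equal $h$ let
\[
 Y=y_2-y_1,\qquad Z=V_2-V_1,\qquad q=b_2-b_1 .
\]
Then $|Z|\asymp r_2|Y|$, and
\begin{align}
 q&=\int_{(h,h_1)}Z\,\rmd e+q_0,\qquad q_0=\int_{[h_1,h_2)}V_2\,\rmd e\ \ge0,\label{eq:q}\\
 w_2-w_1&=\frac{q-(b_1/V_1)Z}{V_2},\qquad 0\le \frac{b_1}{V_1}\le\eta(h),\label{eq:w}\\
 |F_2-F_1|&\lesssim|w_2-w_1|+|Y| .\label{eq:F}
\end{align}
Also $q_0\lesssim\zeta s^{3/2}$, where $\zeta=e(h_2-)-e(h_1-)$. Inserting Eq.~(\ref{eq:b}) and exchanging the order of integration gives
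\begin{equation}\label{eq:fubini}
 \int\frac{b_1}{r_1^5}\,\rmd t\lesssim\eta_\tau .
\end{equation}

{\it Step 1: outward estimate.} Let $Y_*=\sup|Y|$ over the levels considered. We have $\int_{t'}\rmd t/V_2\lesssim1/r_2(t')$. Exchanging integrals in Eq.~(\ref{eq:q}) therefore gives
\[
 \int\frac{|q|}{V_2}\,\rmd t\lesssim\eta_\tau Y_*+\zeta s .
\]
By Eq.~(\ref{eq:fubini}), the other term in Eq.~(\ref{eq:w}) has an integral $\lesssim\eta_\tau Y_*$. Since $\rmd Y/\rmd t=F_2-F_1$,
\[
 \bigl|Y-Y|_{t=0}\bigr|\lesssim(\eta_\tau+\tau)Y_*+\zeta s,\qquad Y|_{t=0}\asymp s .
\]
If $\tau$ and $\zeta$ are small, it follows that
\begin{equation}\label{eq:out}
 Y\asymp s,\qquad |q|\lesssim(\eta(h)+\zeta)\,r_2\,s .
\end{equation}
For $s=0$ the two stars coincide. This proves the first assertion.

{\it Step 2: inward estimate.} Now let $h_1=h_0<h_2$, with no restriction on $\zeta$. We have
\[
 \frac{\rmd Z}{\rmd t}=\frac{3F_2\,Z}{r_1^2+r_1r_2+r_2^2}+3r_1(F_2-F_1).
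\]
By Eqs.~(\ref{eq:w}) and (\ref{eq:F}), the last term is $\lesssim[\,|q|+(\eta_\tau+\tau)|Z|\,]/r_2^2$ in absolute value. For small $\tau$ there are thus constants $c_1,c_2>0$ such that, almost everywhere,
\[
 \frac{\rmd|Z|}{\rmd t}\ge\frac{c_1|Z|-c_2|q|}{r_2^2}.
\]
Once $|Z|$ exceeds $(c_2/c_1)\sup|q|$, it keeps increasing up to $t=\tau$. Hence $\sup|Z|\lesssim|Z(\tau)|+\sup|q|$. On the other hand, Eq.~(\ref{eq:q}) gives $\sup|q|\le|q(\tau)|+\eta_\tau\sup|Z|$. We absorb the small term and use $q_0\ge0$ to obtain
\begin{equation}\label{eq:in}
 \sup|Z|\lesssim|Z(\tau)|+|q(\tau)|,\qquad q\ge-\eta(h)\sup|Z| .
\end{equation}

{\it Step 3: the limit.} Fix $\tau$; constants may now depend on it. Divide the differences between the two stars by $|P_j^\pm-P_0|$. At each level $h<h_0$ they converge to nonzero solutions $(Y^\pm,\delta m^\pm)$ of Eq.~(\ref{eq:tovh}) linearized about the star $P_0$. In the limit, $Z^\pm=3rY^\pm$ and $q^\pm=\delta m^\pm-eZ^\pm$.

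For the lower sequence $\zeta\to0$, so Eq.~(\ref{eq:out}) applies. At the level $h_0-\tau$ it shows that $|P_j^--P_0|\asymp s$. For the upper sequence we use Eq.~(\ref{eq:in}). Thus, near the center,
\[
 Y^-\asymp1,\qquad |q^-|\lesssim\eta r,\qquad |Y^+|\lesssim1/r,\qquad -q^+\lesssim\eta .
\]
The Wronskian
\[
 W=Y^-\delta m^+-Y^+\delta m^-=Y^-q^+-Y^+q^-
\]
therefore obeys $-W\lesssim\eta(h)\to0$. Regard $F$ as a function of $(y,w,h)$. Liouville's formula reads
\[
 \frac{\rmd W}{\rmd t}=\Bigl(F_y-3F_w\frac{b}{r^5}\Bigr)W .
\]
The coefficient is integrable up to the center, by Eq.~(\ref{eq:fubini}). So the central limit of $W$ exists and is a positive multiple of its surface value $R\,u^-\times u^+$. Since that limit is nonnegative, $u^-\times u^+\ge0$.

If $\epsilon$ is continuous at $h_0$, then $\zeta\to0$ for the upper sequence too. Equation~(\ref{eq:out}) then gives $W\to0$ and $Y^+>0$. The two solutions are positive multiples of each other, so $u^+=u^-$.
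\end{proof}

Corners of the other sign do occur. In Lindblom's two-zone model with a critical jump $\Delta=\Delta_c$, the tangents in scaled variables are proportional to $(1,3)$ and $(r_{3/2},m_{3/2})$. Equations (16) and (19) of Ref.~\cite{Lindblom98} give $m_{3/2}-3r_{3/2}=2\Delta_c/(3-2\Delta_c)>0$, in agreement with the theorem.

\subsection{Finitely many stars with finite errors}

Theorem~\ref{thm:GR} concerns one EOS at a time. We must also rule out a family of EOSs whose curves approach a right corner.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a compact, simple, oriented arc in the region $0<2M<R$, with a right corner. For every $\Lambda<\infty$ there are $\delta>0$ and points $P_1,\dots,P_\ell\in\Gamma$, with $P_1$ and $P_\ell$ its initial and final points, such that no EOS has GR stars $S_1,\dots,S_\ell$ satisfying all of the following:
\begin{enumerate}
 \item[(i)] the radius and mass of $S_i$ lie within $\delta$ of $P_i$;
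 \item[(ii)] all central energy densities and pressures are at most $\Lambda$;
 \item[(iii)] the central pressure of $S_1$ does not exceed that of $S_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. Let $\delta\to0$ while the points become dense in $\Gamma$. We obtain EOSs $\epsilon_j$ and, for each $P\in\Gamma$, stars of $\epsilon_j$ that tend to $P$. Replacing $\epsilon_j$ by $\min(\epsilon_j,\Lambda)$ does not affect these stars. By Helly's selection theorem, a subsequence converges to an EOS $\epsilon\le\Lambda$ at every continuity point of $\epsilon$. The pressures converge locally uniformly.

We use Buchdahl's inequality \cite{Buchdahl}: $2m/r\le8/9$ throughout a star with nonnegative pressure and nonincreasing density. Together with (ii), it gives $|\rmd h/\rmd r|\le48\pi\Lambda r$. For fixed $P=(R,M)$, the profiles $m_j(r)$ and $h_j(r)$ are thus uniformly bounded and uniformly Lipschitz, and a subsequence converges uniformly.

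The limit satisfies $\rmd h/\rmd r\le-Mr/R^3$, so $h(r)$ decreases strictly. Hence $\epsilon_j(h_j(r))\to\epsilon(h(r))$ for all but countably many $r$. By dominated convergence the limit solves Eq.~(\ref{eq:tov}). Every $P\in\Gamma$ is therefore a star of the single EOS $\epsilon$.

This star is unique, and we call its central enthalpy $H(P)$. The function $H$ is bounded. The same compactness argument, with $\epsilon$ fixed, shows that it is continuous. It is injective by the first assertion of Theorem~\ref{thm:GR}, and so it is strictly monotone along $\Gamma$. Condition (iii) passes to the limit and makes $H$ increasing. The right corner now contradicts Theorem~\ref{thm:GR}.
\end{proof}

When the mass increases along $\Gamma$, condition (iii) only asks that the heavier of the two end stars have the higher central pressure. This holds on any stable GR branch.

\section{MODIFIED GRAVITY: THE ENDS OF THE SCALARIZATION BUMP}

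We consider DEF gravity with a scalar mass $\mu\ge0$ \cite{DEF93,RP},
\begin{equation}
 S=\frac1{16\pi}\int\rmd^4x\sqrt{-g_*}\left[R_*-2(\partial\varphi)^2-2\mu^2\varphi^2\right]+S_{\rm matter}[A^2g^*_{\alpha\beta}],
 \qquad A=e^{\beta_0\varphi^2/2},
\end{equation}
with $\beta_0<0$. For now $\varphi\to0$ at infinity. The mass $M$ is the Arnowitt-Deser-Misner mass, and $R=A(\varphi_s)r_s$ is the Jordan-frame radius. The subscript $s$ marks the surface, and $C=M/R$.

Write the Einstein-frame metric as
\[
 \rmd s_*^2=-N^2(1-2m/r)\,\rmd t^2+\frac{\rmd r^2}{1-2m/r}+r^2\rmd\Omega^2,\qquad N(\infty)=1 .
\]
Let $z_s$ be the surface redshift and put $n=(1+z_s)N$. Hydrostatic equilibrium then reads
\begin{equation}\label{eq:hydro}
 h=-\ln\left(nA\sqrt{1-2m/r}\right).
\end{equation}
With $\Pi=-nr(r-2m)\varphi'$, the field equations are
\begin{align}
 m'&=4\pi r^2A^4\epsilon+\tfrac12r(r-2m)\varphi'^2+\tfrac12\mu^2r^2\varphi^2,\label{eq:m}\\
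 n'/n&=\frac{4\pi r^2A^4(\epsilon+p)}{r-2m}+r\varphi'^2,\label{eq:n}\\
 \Pi'&=-nr^2\left[\mu^2+4\pi\beta_0A^4(\epsilon-3p)\right]\varphi .
\end{align}
Differentiation shows that these are Hamilton's equations, with time $r$, coordinates $(m,\varphi)$, momenta $(n,\Pi)$, and Hamiltonian
\begin{equation}
 \mathcal H=-\frac{\Pi^2}{2nr(r-2m)}+\tfrac12n\mu^2r^2\varphi^2-4\pi r^2nA^4p(h).
\end{equation}
Here $h$ is given by Eq.~(\ref{eq:hydro}), and the matter terms vanish outside the star.

\subsection{Junctions}

The true EOS may be any EOS that is smooth near the central enthalpies under study. Put $\varphi=\varphi_c\psi$ with $\psi(0)=1$, and $\sigma=\varphi_c^2$. The equations for $(m,n,\psi)$ involve $\varphi_c$ only through $\sigma$, and they are smooth across $\sigma=0$.

Near a GR star, the regular interior solution depends smoothly on $(h_c,\sigma)$. Close to the center this follows from the standard theory of regular singular points \cite{RS}. Farther out one uses $h$ as the independent variable, as in Eq.~(\ref{eq:tovh}).

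Attach the decaying exterior solution with the same surface values of $m$, $n$ and $\psi$. It also depends smoothly on $(h_c,\sigma)$. For $\mu=0$ it is explicit \cite{DEF93}. For $\mu>0$ it is given by the implicit function theorem in an exponentially weighted space, because at $\sigma=0$ the Dirichlet problem on the Schwarzschild exterior is uniquely solvable.

This defines $P(h_c,\sigma)=(R,M)$ and a smooth mismatch $D$ at the surface,
\begin{equation}
 \Pi_{\rm out}-\Pi_{\rm in}=\varphi_c\,n_\infty D(h_c,\sigma),\qquad n_\infty=1+z_s .
\end{equation}
The equilibria are the GR stars, with $\sigma=0$, and the scalarized stars, with $\sigma>0$ and $D=0$. At $\sigma=0$, integration by parts gives
\begin{equation}\label{eq:E}
 \mathcal E(h_c)\equiv\psi_sD=\int_0^\infty N\left\{r(r-2m)\psi'^2+r^2\left[\mu^2+4\pi\beta_0(\epsilon-3p)\right]\psi^2\right\}\rmd r .
\end{equation}
The integral is the quadratic form that governs the scalar stability of the GR star.

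A dot will denote $\rmd/\rmd h_c$ along the GR sequence. A {\it junction} is a GR star at which $D=0$ and $\psi$ has no node. It is {\it transversal} if $\dot{\mathcal E}\ne0$. Nearby GR stars are stable against scalarization exactly when $\mathcal E>0$. The bump therefore {\it opens} if $\dot{\mathcal E}<0$ and {\it closes} if $\dot{\mathcal E}>0$.

At a transversal junction, $D=0$ can be solved for $h_c(\sigma)$. The scalarized branch leaves with tangent $v=\partial_\sigma P+(\rmd h_c/\rmd\sigma)\dot P$. Define
\begin{equation}
 J=\dot P\times v=\dot P\times\partial_\sigma P .
\end{equation}
The DEF curve consists of this branch and the scalar-stable side of the GR branch. At an opening it arrives along $\dot P$ and leaves along $v$. At a closing it arrives along $-v$ and leaves along $\dot P$. In both cases {\it it has a right corner exactly when $J<0$}. If $\dot M\ne0$, the radius of a scalarized star exceeds that of the GR star of equal mass by $-J\sigma/\dot M+O(\sigma^2)$.

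\subsection{The direction of the corner}

\begin{theorem}\label{thm:J}
At a junction, for every $\mu\ge0$,
\begin{equation}\label{eq:J}
 J=-\frac{R(R-2M)}{2M}\left(\dot{\mathcal E}+\mathcal B\dot M\right),\qquad
 \mathcal B=|\beta_0|\psi_s^2\,\frac{1-3C}{1-2C}+\int_R^\infty\psi^2k'\,\rmd r ,
\end{equation}
where $k=-r\psi'/\psi$. If $C\le1/3$, then
\begin{equation}\label{eq:Bbound}
 \mathcal B\ge\frac{\psi_s^2}{1-2C}\left[|\beta_0|(1-3C)+\tfrac16\ln(1-2C)\right].
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1: the redshift.} Consider the Poincar\'e-Cartan form
\[
 \omega=\rmd n\wedge\rmd m+\rmd\Pi\wedge\rmd\varphi-\rmd\mathcal H\wedge\rmd r .
\]
Its pullback to the parameters $(h_c,\sigma)$ is the same on any two cross-sections of a family of solutions. This remains true if $\epsilon$ is not smooth away from the center. Indeed, with $h$ as the independent variable, the solutions and their parameter derivatives converge when $\epsilon$ is approximated in $L^1$ by smooth functions.

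In the interior $\omega=0$, because the variations of $m$ and $\Pi$ are $O(r^3)$ at the center. In the exterior, evaluation at infinity gives $\omega=\rmd n_\infty\wedge\rmd M$. Subtracting the two forms at the surface,
\[
 \rmd n_\infty\wedge\rmd M=\rmd(\varphi_cn_\infty D)\wedge\rmd(\varphi_c\psi_s)-\rmd(\mathcal H_{\rm out}-\mathcal H_{\rm in})\wedge\rmd r_s .
\]
The jump of $\mathcal H$ is $\sigma D$ times a smooth function, so its differential vanishes at the junction. For any functions $f_1$ and $f_2$,
\[
 \rmd(\varphi_cf_1)\wedge\rmd(\varphi_cf_2)=\tfrac12(f_2\,\rmd f_1-f_1\,\rmd f_2)\wedge\rmd\sigma+\sigma\,\rmd f_1\wedge\rmd f_2 .
\]
Letting $\sigma\downarrow0$, we find at the junction
\begin{equation}\label{eq:maxwell}
 \rmd\ln n_\infty\wedge\rmd M=\tfrac12\dot{\mathcal E}\,\rmd h_c\wedge\rmd\sigma .
\end{equation}
This is a Maxwell relation of the first law of stellar equilibrium. Cembranos \cite{Cembranos} recently used a closely related one to study the order of the transition.

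{\it Step 2: from redshift to radius.} To first order in $\sigma$, Eqs.~(\ref{eq:m}) and (\ref{eq:n}) in the exterior give
\[
 \ln n_\infty=\ln n_s+\sigma I_1,\qquad M=m_s+\tfrac12\sigma I_2 .
\]
After integrating by parts, the two coefficients are
\begin{align*}
 2I_1&=2\int_R^\infty r\psi'^2\,\rmd r=k_s\psi_s^2+\int_R^\infty\psi^2k'\,\rmd r,\\
 I_2&=\int_R^\infty\left[r(r-2M)\psi'^2+\mu^2r^2\psi^2\right]\rmd r=(R-2M)\,k_s\psi_s^2 .
\end{align*}
At the surface, $n_sA_s\sqrt{1-2m_s/r_s}=1$ and $r_s=R/A_s$. Therefore
\begin{align*}
 \ln n_\infty&=-\tfrac12\ln(1-2C)+\frac\sigma2\left[|\beta_0|\psi_s^2\,\frac{1-3C}{1-2C}+2I_1-\frac{I_2}{R-2M}\right]+O(\sigma^2)\\
 &=-\tfrac12\ln(1-2C)+\tfrac12\sigma\mathcal B+O(\sigma^2).
\end{align*}
Insert this in Eq.~(\ref{eq:maxwell}). Since $\rmd C\wedge\rmd M=-(M/R^2)\,J\,\rmd h_c\wedge\rmd\sigma$ and $\rmd\sigma\wedge\rmd M=-\dot M\,\rmd h_c\wedge\rmd\sigma$, we obtain Eq.~(\ref{eq:J}).

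{\it Step 3: a bound uniform in $\mu$.} Outside the star, $[r(r-2M)\psi']'=\mu^2r^2\psi$. The decaying solution is positive and decreasing, so $k>0$. Put $g=r/(r-2M)$ and $L=\ln g$. Then $rg'=-g(g-1)$. We claim that
\begin{equation}\label{eq:kprime}
 k'\ge g'/2\qquad\text{for }r\ge3M .
\end{equation}
If $\mu=0$, then $\psi\propto L$ and $k=(g-1)/L=\int_0^1g^x\rmd x$. So $\rmd k/\rmd g\le1/2$, and the claim follows because $g'<0$.

If $\mu>0$, the function $j=k-g/2$ satisfies
\[
 rj'=j^2-U,\qquad U=\tfrac14g(2-g)+\mu^2r^2g .
\]
For $r\ge3M$ we have $U'=\frac12(1-g)g'+\mu^2rg(3-g)>0$. Since $(rj')'=(2j/r)(rj')-U'$, if $j'\le0$ at one such radius then $j'<0$ at all larger radii. In that case $j$ is bounded, because $j>-g/2$. But $U\to\infty$, so $rj'\to-\infty$ and $j\to-\infty$. This contradiction proves Eq.~(\ref{eq:kprime}).

Finally, $\rmd\psi/\rmd L=-r(r-2M)\psi'/(2M)$ is nondecreasing in $L$. Thus $\psi$ is a convex function of $L$ that vanishes at $L=0$, and $\psi\le\psi_sL/L_s$. It follows that
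\[
 \int_R^\infty\psi^2k'\,\rmd r\ge-\frac12\int_0^{L_s}\psi^2e^L\,\rmd L\ge-\frac16\psi_s^2L_se^{L_s}.
\]
With $L_s=-\ln(1-2C)$, this is Eq.~(\ref{eq:Bbound}).
\end{proof}

\subsection{The bump cannot be mimicked}

\begin{theorem}\label{thm:main}
Let $\mu\ge0$, and consider a transversal junction that satisfies one of the following conditions.
\begin{enumerate}
 \item[(a)] The bump closes, $\dot M\ge0$, and
 \begin{equation}\label{eq:cond}
  6|\beta_0|(1-3C)\ge-\ln(1-2C).
 \end{equation}
 \item[(b)] $\dot M>0$, and to first order in $\sigma$ the scalarized stars are larger than the GR stars of equal mass.
\end{enumerate}
Then every sufficiently short arc $\Gamma$ of the DEF curve through the junction has a right corner. For each $\Lambda<\infty$, finitely many DEF stars on $\Gamma$ and a tolerance $\delta>0$ exclude every GR EOS, in the sense of Theorem~\ref{thm:finite}.

For $\mu=0$, the same exclusion holds with tolerance $\delta/2$ for DEF stars with $\varphi(\infty)=\varphi_0\ne0$, provided that $\alpha_0=\beta_0\varphi_0$ is small enough.
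\end{theorem}

\begin{proof}
In case (a), Eq.~(\ref{eq:cond}) implies $C<1/3$, so $\mathcal B\ge0$ by Eq.~(\ref{eq:Bbound}). Since $\dot{\mathcal E}>0$, Eq.~(\ref{eq:J}) gives $J<0$. In case (b), $-J/\dot M>0$ by assumption. In both cases $\dot P$ and $v$ are independent, so a short arc is simple and has a right corner. Theorem~\ref{thm:finite} applies.

For $\mu=0$, continue the interior solution to infinity without a jump. This gives $\varphi(\infty)=\varphi_c\hat D(h_c,\sigma)$, where $\hat D$ is smooth and has the same zeros as $D$. At $\sigma=0$ one has $\hat D=L_sD/(2M)$, so $\partial\hat D/\partial h_c\ne0$ at the junction.

By symmetry we may take $\varphi_0>0$. The equation $\hat D=\varphi_0/\varphi_c$ then defines a smooth sequence $h_c(\varphi_c)$ near the junction. As $\varphi_0\to0$, it approaches the scalarized branch at fixed $\varphi_c>0$. It approaches each GR star with $\mathcal E>0$ at $\varphi_c\simeq\varphi_0/\hat D$. Normalizing the units at infinity changes $R$ and $M$ only by factors $1+O(\alpha_0^2)$. For small $\alpha_0$ the sequence therefore passes within $\delta/2$ of each $P_i$, and the triangle inequality completes the proof.
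\end{proof}

Condition (a) involves only linear perturbations of GR stars, and transversality is generic. To make this precise, let $\beta_{\rm cr}(h_c)>0$ be the smallest $|\beta_0|$ at which the quadratic form in Eq.~(\ref{eq:E}) is no longer positive definite. It is finite because $\epsilon>3p$ in the outermost layer of matter.

\begin{corollary}\label{cor}
Let the true EOS be smooth on $[h_a,h_b]$. Suppose that its GR stars in this interval have $\dot M\ge0$ and $C\le0.32$. Then Theorem~\ref{thm:main}(a) applies for almost every $\beta_0$ with
\[
 \max\{4.3,\ \beta_{\rm cr}(h_a)\}<|\beta_0|<\beta_{\rm cr}(h_b).
\]
\end{corollary}

\begin{proof}
The number $\beta_{\rm cr}$ is a principal eigenvalue. It is continuous in $h_c$, and its eigenfunction has no node. At $|\beta_0|=\beta_{\rm cr}$, stationarity of the form and $\mathcal E=0$ give
\[
 \frac{\partial\mathcal E}{\partial|\beta_0|}=-4\pi\int Nr^2(\epsilon-3p)\psi^2\,\rmd r<0 .
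\]
By the implicit function theorem $\beta_{\rm cr}$ is smooth, and $\dot{\mathcal E}$ has the sign of $\dot\beta_{\rm cr}$. By Sard's theorem, almost every $|\beta_0|$ is a regular value of $\beta_{\rm cr}$. For such a value, the last solution of $\beta_{\rm cr}(h_c)=|\beta_0|$ in the interval has $\dot\beta_{\rm cr}>0$. Equation~(\ref{eq:cond}) holds there, since $6\cdot4.3\cdot0.04>1.03>-\ln0.36$.
\end{proof}

\subsection{An example: stars of uniform density}

For uniform density and $\mu=0$ the hypotheses can be checked by hand. Choose units with $8\pi\epsilon=3$, and set $x=\sqrt{1-r^2}$ and $a=\sqrt{1-2C}$. The lapse of the interior Schwarzschild solution is $(3a-x)/2$. After minimizing over the exterior field, the quadratic form becomes
\begin{equation}\label{eq:unif}
 Q[\psi]=\frac12\int_a^1\left[(3a-x)(1-x^2)\psi_x^2-3|\beta_0|(3a-2x)\psi^2\right]\sqrt{1-x^2}\,\rmd x+\frac{(1-a^2)^{3/2}}{-2\ln a}\,\psi(a)^2 .
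\end{equation}

At $C=1/4$ we have $a=1/\sqrt2$. For $i=0,1,2,3$, the moments $\int_a^1x^i\sqrt{1-x^2}\,\rmd x$ are
\[
 \frac\pi8-\frac14,\qquad\frac{\sqrt2}{12},\qquad\frac\pi{32},\qquad\frac{7\sqrt2}{120}.
\]
The trial function $\psi=1+2(x-a)$ gives $Q<0.6283-0.1435|\beta_0|$. Hence $\beta_{\rm cr}<4.4$ at this compactness.

At $C=0.32$ we have $a=3/5$. Take $|\beta_0|=4.5$ and put $\xi=1-x\in[0,0.4]$. The Euler-Lagrange expression of Eq.~(\ref{eq:unif}) is a negative multiple of
\[
 \mathcal Lf=(1.6\xi+1.2\xi^2-\xi^3)f_{\xi\xi}+(2.4+2.6\xi-4\xi^2)f_\xi+(27\xi-2.7)f .
\]
The function $f=1+\xi-3.4\xi^2+0.6\xi^3$ is positive on this interval, and
\begin{align*}
 \mathcal Lf&=-0.3-0.3\xi+16.42\xi^2-50.42\xi^3+5.4\xi^4\\
 &\le-0.3+16.42\xi^2-48.26\xi^3\le-0.3+\frac{4\,(16.42)^3}{27\,(48.26)^2}<0 .
\end{align*}
At the surface,
\[
 \frac{f_x}{f}=\frac{1.432}{0.8944}<1.61<\frac1{-2a\ln a}.
\]
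Write $\psi=f\chi$ and integrate by parts. Then $Q[\psi]$ is the sum of a nonnegative integral of $\chi_x^2$, an integral of $-f\mathcal Lf\,\chi^2$ with a positive weight, and a positive multiple of $\chi(a)^2$. Hence $\beta_{\rm cr}>4.5$ at this compactness.

The mass increases along the whole sequence, so Corollary~\ref{cor} applies. Here $\beta_{\rm cr}$ is analytic and nonconstant, and it has only finitely many critical values on the interval. Thus the conclusion of Theorem~\ref{thm:main} holds for these stars for all but at most finitely many $\beta_0\in[-4.5,-4.4]$.

\section{DISCUSSIONS}

The degeneracy between matter and gravity fails at the end of the scalarization bump. In GR, a new core can only add a nonnegative point mass, and this bends the curve to the left. At a closing junction that obeys condition (a), both terms in Eq.~(\ref{eq:J}) bend it to the right. Condition (b) covers the behavior described in Ref.~\cite{Shao}, where the bump makes stars larger at fixed mass.

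Published computations indicate that condition (a) holds for realistic matter. For the EOSs SLy, AP4 and MPA1, Ref.~\cite{Cembranos} finds that the high-mass bifurcation is continuous until $\beta_0$ reaches about $-4.6$. At that point it lies below the maximum mass and has $C\simeq0.25$--$0.27$, well within Eq.~(\ref{eq:cond}). Reference~\cite{Muniz} also finds a continuous high-mass bifurcation for an SLy-type EOS at $\beta_0=-4.5$, the value used by Shao. Our proofs do not rely on these computations.

Binary pulsars strongly constrain the massless theory \cite{Zhao}, so it matters that Theorem~\ref{thm:main} holds for every scalar mass. For $\mu>0$ the field vanishes at infinity and the corner is exact. Since only terms of order $\sigma$ enter Eq.~(\ref{eq:J}), the result also extends to any even analytic coupling with $\ln A=\beta_0\varphi^2/2+O(\varphi^4)$.

The result has four limitations.
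\begin{itemize}
 \item The tolerance $\delta$, the number of stars, and the allowed size of $\alpha_0$ come from a compactness argument and depend on $\Lambda$. We have not shown that any planned instrument reaches this precision, or that $|\alpha_0|=10^{-5}$ is small enough for a given EOS.
 \item If the transition is of first order, the scalarized stars next to the junction are unstable. The theorem then concerns equilibria that cannot all be observed.
 \item At a junction with $J>0$, Theorem~\ref{thm:GR} shows only that an exact imitation needs a density jump. Whether one exists is left open.
 \item The GR stars are static and made of one isotropic barotropic fluid. Rotation, anisotropic stress and a second fluid are not covered.
\end{itemize}
An explicit lower bound on $\delta$ is the natural next step, since it would turn the direction of the corner into a quantitative test of gravity.

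\end{document}
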